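# A short greedy proof that optimal linear decision rules for robust production–inventory problems are sparse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Sturt proved that the robust production–inventory problem with $E$ factories, $T$ periods and minimum lead time $\delta$ has an optimal linear decision rule with at most $2+8E+10T+6E(T-\delta)$ nonzero coefficients. Their proof analyses the extreme points of the feasible polyhedron. We give a one-page proof that constructs the rule by filling one table greedily. It improves the bound to $T+2E(T-\delta)$, and the factor 2 is best possible. The same argument shows that linear decision rules are optimal among all nonanticipative policies for this problem.

## 1. The problem

We use the model of Ben-Tal, Goryashko, Guslitzer and Nemirovski [1], with lead times as in Lu and Sturt [2]. There are $T$ periods and $E$ factories, and factory $e$ has integer lead time $\delta_e\ge 0$. The demand in period $t$ is $\zeta_{t+1}$. The demand vector lies in a box:

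$$
\zeta=(\zeta_2,\dots,\zeta_{T+1})\in U=\prod_{s=2}^{T+1}[\underline D_s,\overline D_s],
\qquad w_s:=\overline D_s-\underline D_s>0 .
$$

Write $\overline D\in U$ for the scenario in which every demand is maximal.

An *order* is a pair $j=(\ell,e)\in[T]\times[E]$. It is placed at time $t_j=\ell$ and arrives at time $\ell+\delta_e$. Let $J_t$ be the set of orders that arrive by time $t$, and put

$$
N=|J_T|=\sum_{e=1}^E\max(T-\delta_e,0),\qquad \delta=\min_e\delta_e .
$$

A *policy* $x$ assigns to each order $j$ a quantity $x_j(\zeta)$ that depends only on the demands $\zeta_s$ with $s\le t_j$. Its inventory at the end of period $t$ is

$$
I_t(x,\zeta)=v_1+\sum_{j\in J_t}x_j(\zeta)-\sum_{s=2}^{t+1}\zeta_s ,
$$

where $v_1$ is the initial inventory. The policy is *feasible* if, for all $\zeta\in U$,

$$
0\le x_j(\zeta)\le p_j\quad\text{for all } j,\qquad\quad
\sum_{\ell=1}^T x_{\ell e}(\zeta)\le Q_e\quad\text{for all } e, \tag{1}
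$$

$$
V_{\min}\le I_t(x,\zeta)\le V_{\max}\quad\text{for all } t\in[T]. \tag{2}
$$

Its *cost* is $\sup_{\zeta\in U}\sum_j c_jx_j(\zeta)$, where all $c_j\ge0$.

A *linear decision rule* (LDR) is a policy of the form

$$
x_j(\zeta)=y_{j1}+\sum_{s=2}^{t_j}y_{js}\zeta_s .
$$

It has $ET(T+1)/2$ coefficients. As in [2], every count of nonzero coefficients includes the constant terms $y_{j1}$.

## 2. Previous results and what is new

The best sparsity result we know of is the main theorem of [2].

> **Theorem (Lu and Sturt [2, Theorem 1]).** Suppose that all $c_j>0$ and that the problem of minimizing cost over LDRs is feasible with finite value. Then some optimal LDR has at most $2+8E+10T+6E(T-\delta)$ nonzero coefficients.

Here $\delta\le T$ is tacitly assumed. Otherwise no order ever arrives, and the zero rule is optimal.

The original proof is the only one we know. It rests on three lemmas: the feasible polyhedron has an extreme point; each extreme point uniquely solves a structured system of active constraints; and unique solutions of certain linear systems are sparse. For this model the active constraints form fourteen families of equations. These are pruned, differenced and counted until the third lemma applies.

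We prove a stronger statement directly, without any of these steps.

> **Theorem 1.** For every feasible policy $x$, linear or not, there is a feasible LDR $x'$ that costs no more than $x$ and has at most $2N+T$ nonzero coefficients.

> **Corollary 2.** If a feasible policy exists, then some LDR with at most $2N+T$ nonzero coefficients is optimal among all policies, and in particular among LDRs.

For $\delta\le T$ we have $N\le E(T-\delta)$, so Corollary 2 contains the theorem of Lu and Sturt. Section 4, which is not needed for the proof, shows that the factor 2 is sharp and that the rule can be computed from a small linear program. We do not treat the extensions in [2] to other cost functions and uncertainty sets.

Bertsimas, Iancu and Parrilo [3] proved that LDRs are optimal among all policies for systems with a scalar state, a bounded scalar control and convex state costs; see also Iancu, Sharma and Sviridenko [4]. The theorem in [3] covers one factory with no lead time and no cumulative capacity $Q_e$. To our knowledge, optimality of LDRs for the full model above is new.

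Two ideas in our proof have earlier sources. Reading the coefficients of an LDR as the fractions of a demand that later orders absorb appears in [3, Section 5]. The greedy filling of a table, and the count of its positive entries, come from the northwest-corner rule for transportation problems and its variants [5, 6]. The proof uses no result from these works.

## 3. The proof

The idea is to plan for maximal demand, and to cancel parts of later orders when a demand falls short of its maximum. A table records which shortfall cancels which order.

### Proof of Theorem 1

**Construction.** Let $b_j=x_j(\overline D)\ge0$. Form a table $(z_{js})$, initially zero, with a row for each $j\in J_T$ and a column for each $s\in\{2,\dots,T+1\}$. Row $j$ has capacity $b_j$, and column $s$ has capacity $w_s$. Call a row or column *full* if its entries sum to its capacity. Fill the table as follows.

> Take the rows in order of arrival time, breaking ties arbitrarily. In row $j$, visit the columns $s=t_j,\,t_j-1,\dots,2$ in this order. At each visit, make $z_{js}$ as large as the two capacities allow.

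After the visit to $(j,s)$, row $j$ or column $s$ is full.

Let $u_s=(\overline D_s-\zeta_s)/w_s\in[0,1]$ be the relative shortfall of demand $s$. Define

$$
x'_j(\zeta)=b_j-\sum_{s=2}^{t_j}z_{js}u_s\quad (j\in J_T),\qquad\quad x'_j(\zeta)=0\quad(j\notin J_T). \tag{3}
$$

This is an LDR. For $j\in J_T$, its coefficient on $\zeta_s$ is $z_{js}/w_s$.

**Sparsity.** Each positive entry fills a row or column that was not full before. So the table has at most $N+T$ positive entries. With at most $N$ nonzero constant terms, $x'$ has at most $2N+T$ nonzero coefficients.

**Cost and production constraints.** The row capacities give

$$
0\le x'_j(\zeta)\le b_j=x_j(\overline D)\qquad\text{for all } j\text{ and }\zeta .
$$

Since $x$ satisfies (1) at $\overline D$, the rule $x'$ satisfies (1) everywhere. Its cost is at most $\sum_jc_jx_j(\overline D)$, which is at most the cost of $x$.

**Lower inventory bound.** Fix $t\in[T]$. The rows in $J_t$ are processed before all other rows. Once they are done, the room left in column $s$ is

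$$
r_s=w_s-\sum_{j\in J_t}z_{js}\ \ge 0 .
$$

Substituting (3) and $\zeta_s=\overline D_s-w_su_s$ into the definition of inventory gives

$$
I_t(x',\zeta)=I_t(x,\overline D)+\sum_{s=2}^{t+1}r_su_s . \tag{4}
$$

Hence $I_t(x',\zeta)\ge I_t(x,\overline D)\ge V_{\min}$.

**Upper inventory bound.** No row in $J_t$ visits column $t+1$, so $r_{t+1}=w_{t+1}>0$. Let $k$ be the least index with $r_k>0$. Consider the scenario $\zeta^k$ in which demand switches from maximal to minimal at $k$:

$$
\zeta^k_s=\overline D_s\quad(s<k),\qquad\quad \zeta^k_s=\underline D_s\quad(s\ge k).
$$

It has $u_s=0$ for $s<k$ and $u_s=1$ for $s\ge k$. Since $r_s=0$ for $s<k$, this scenario maximizes (4).

We claim that $x'_j(\zeta^k)\le x_j(\zeta^k)$ for every $j\in J_t$.

* If $t_j<k$, then order $j$ has seen only maximal demands, so both sides equal $b_j$.
* If $t_j\ge k$, then $(j,k)$ was visited. That visit did not leave column $k$ full, because $r_k>0$. So it left row $j$ full, at a moment when the row had visited only columns $s\ge k$. Thus $\sum_{s\ge k}z_{js}=b_j$, and $x'_j(\zeta^k)=0\le x_j(\zeta^k)$.

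Therefore, for every $\zeta\in U$,

$$
I_t(x',\zeta)\le I_t(x',\zeta^k)\le I_t(x,\zeta^k)\le V_{\max}. \qquad\blacksquare
$$

### Proof of Corollary 2

By Theorem 1 a feasible LDR exists. An inequality that is affine in $\zeta$ holds on $U$ if and only if it holds at the corners of $U$. So minimizing cost over LDRs is a finite linear program. It is feasible and bounded below by $0$, so it has an optimal solution.

Apply Theorem 1 to that solution to get an optimal LDR with at most $2N+T$ nonzero coefficients. No feasible policy costs less, since Theorem 1 would turn it into a cheaper LDR. $\blacksquare$

## 4. Two complements

### 4.1 The factor 2 is best possible

With zero lead times our bound is $2ET+T$. The following example nearly attains it.

**Proposition 3.** For all $E,T\ge1$ there is a feasible instance, with zero lead times, positive costs and positive demands, in which every feasible LDR has at least $2ET-E$ nonzero coefficients.

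*Proof.* Put $\varepsilon_s=(2E)^{-s}$ and take

$$
[\underline D_s,\overline D_s]=[\varepsilon_s,1+\varepsilon_s],\qquad v_1=V_{\min}=0,\qquad V_{\max}=1,
$$

$$
p_{te}=(1+\varepsilon_{t+1})/E,\qquad Q_e=2T,\qquad c_{te}=1 .
$$

For any policy, $I_t+\zeta_{t+1}$ does not depend on $\zeta_{t+1}$, and $\zeta_{t+1}$ ranges over an interval of length 1. So (2) holds if and only if $I_t+\zeta_{t+1}=1+\varepsilon_{t+1}$ for all $t$ and $\zeta$. Equivalently,

$$
\sum_e x_{1e}=1+\varepsilon_2,\qquad\quad
\sum_e x_{te}(\zeta)=\zeta_t-\varepsilon_t+\varepsilon_{t+1}\quad(2\le t\le T). \tag{5}
$$

Splitting these totals equally among the factories satisfies (1), so the instance is feasible.

Now take any feasible LDR. By (1) and (5), $x_{1e}=p_{1e}\neq0$ for each $e$, which gives $E$ nonzero coefficients.

Fix $t\ge2$ and $e$. When $\zeta_t=1+\varepsilon_t$, (1) and (5) force $x_{te}=p_{te}>1/E$. When $\zeta_t=\varepsilon_t$, they force $x_{te}\le\varepsilon_{t+1}<1/E$. So the coefficient of $\zeta_t$ in $x_{te}$ is nonzero.

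If it were the only nonzero coefficient of $x_{te}$, we would have $x_{te}=p_{te}\zeta_t/(1+\varepsilon_t)$. At $\zeta_t=\varepsilon_t$ this exceeds $\varepsilon_t/(2E)=\varepsilon_{t+1}$, a contradiction. So each of these $E(T-1)$ orders has at least two nonzero coefficients, and the total is at least $2ET-E$. $\blacksquare$

### 4.2 Computing the rule

The construction uses the policy $x$ only through the vector $b$, so we can optimize over $b$ directly.

**Proposition 4.** Suppose that a feasible policy exists. Let $b\in\mathbb R^{ET}$ minimize $\sum_jc_jb_j$ subject to

$$
0\le b_j\le p_j\quad\text{for all } j,\qquad\quad \sum_{\ell=1}^T b_{\ell e}\le Q_e\quad\text{for all } e, \tag{6}
$$

$$
v_1+\sum_{j\in J_t}b_j-\sum_{s=2}^{t+1}\overline D_s\ge V_{\min}\qquad(t\in[T]), \tag{7}
$$

$$
v_1+\sum_{j\in J_t:\ t_j<k}b_j-\sum_{s=2}^{t+1}\zeta^k_s\le V_{\max}\qquad(t\in[T],\ 2\le k\le t+1). \tag{8}
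$$

Then the rule (3) built from $b$ is an optimal policy with at most $2N+T$ nonzero coefficients.

*Proof.* For any feasible policy $x$, the vector $x(\overline D)$ satisfies (6) and (7). It also satisfies (8). Indeed, $x_j(\zeta^k)=x_j(\overline D)$ when $t_j<k$, and $x_j(\zeta^k)\ge0$ otherwise, so the left side of (8) is at most $I_t(x,\zeta^k)$. Hence the minimum exists and is at most the cost of any feasible policy.

Now build $x'$ from a minimizer $b$. As in Section 3, $x'$ has at most $2N+T$ nonzero coefficients and satisfies $0\le x'_j\le b_j$. So it satisfies (1) and costs at most $\sum_jc_jb_j$.

Identity (4) holds with the left side of (7) in place of $I_t(x,\overline D)$, which gives the lower inventory bound. For the index $k$ chosen in Section 3, $I_t(x',\cdot)$ is maximal at $\zeta^k$. The two cases there show that, for $j\in J_t$, the value $x'_j(\zeta^k)$ is $b_j$ if $t_j<k$ and $0$ otherwise. So this maximum is the left side of (8), which gives the upper inventory bound. $\blacksquare$

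Suppose that all lead times are zero and all demands are nonnegative, as in the experiments of [2]. For fixed $k$, the left side of (8) is then nonincreasing in $t$, so only $t=k-1$ matters. Constraints (7) and (8) reduce to

$$
V_{\min}\ \le\ v_1+\sum_{j\in J_t}b_j-\sum_{s=2}^{t+1}\overline D_s\ \le\ V_{\max}-w_{t+1}\qquad(t\in[T]).
$$

In this case the robust problem is the deterministic problem for maximal demand, with the warehouse capacity in each period lowered by the width of that period's demand interval. For $T=240$ and $E=50$ this program has 12,000 variables. The standard robust counterpart of the same instance has over 13 million [2, Section 5].
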